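# Grafting Seiberg–Witten monopoles along multiply covered tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jabuka showed that two Seiberg–Witten monopoles on a symplectic 4-manifold can be grafted into one, provided that their zero sets are separated and their $J$-holomorphic curves contain no multiply covered tori. He left open whether the last condition can be removed. We remove it, for generic $J$. The graft is unique and is exponentially close to the product of the two monopoles. The key step is to prove that monopoles over multiply covered tori are nondegenerate for generic $J$. This follows from a Lie bracket condition on the moduli space of planar vortices.

## 1 Introduction

Taubes' proof that the Seiberg–Witten and Gromov invariants of a symplectic 4-manifold $(X,\omega)$ agree [T1, T2, T3] also describes the solutions themselves. When his parameter $r$ is large, a monopole $c=(A,\sqrt r(\alpha,\beta))$ concentrates along a $J$-holomorphic curve $\Theta(c)$. One can therefore ask which operations on curves come from operations on monopoles.

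Jabuka [J] treated disjoint union. Given monopoles $c_0,c_1$ whose zero sets $\alpha_i^{-1}(0)$ stay a fixed distance apart, he formed
$$c_0\otimes c_1=\big(A_0\otimes A_1,\ \sqrt r\,(\alpha_0\alpha_1,\ \alpha_0\beta_1+\alpha_1\beta_0)\big).\tag{1}$$
His main result [J, Theorem 3.11] deforms (1) to a monopole $c_0\cdot c_1$, if $J$ is generic and neither $\Theta(c_i)$ contains a multiply covered torus. Whether the theorem survives when such tori are present is left open in [J, Remark 3.12]. They do occur for open sets of $J$, already on elliptic surfaces.

We prove that it survives. For $J$ in a Baire set, with no condition on the multiplicities of tori, theorem 3.10 gives a monopole $c_0\cdot c_1$ such that
$$\|c_0\cdot c_1-c_0\otimes c_1\|_{1,2}\le e^{-\kappa\sqrt r},\qquad \Theta(c_0\cdot c_1)=\Theta(c_0)\sqcup\Theta(c_1).$$
It is unique up to gauge in an $L^2$ ball of radius independent of $r$. For comparison, the argument of [J] bounds the correction by $Cr^{-1/2}$.

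The obstacle is a possible cokernel of the linearized equations. Over a torus of multiplicity $m$, monopoles are modelled on solutions of a nonlinear Cauchy–Riemann equation with values in the moduli space of $m$ vortices. Taubes [T3] allows these solutions to be degenerate and counts them with Kuranishi models, and Gerig [G] follows his method. Generic transversality is known for the covers of the torus itself [T4, GW], but that is a statement about a different, linear, equation. The usual Sard–Smale argument does not apply directly, because $J$ enters the nonlinear equation through only two complex functions, however large $m$ is.

We regard these two functions as controls that multiply four real vector fields on the vortex moduli space. Generically, a cokernel element which annihilates the four fields must annihilate all their Lie brackets. We show that the brackets span as much as the symmetry $z\mapsto -z$ permits. As a result, in the classes considered, all monopoles with large $r$ are nondegenerate for generic $J$, with no further perturbation of the equations (theorem 3.8).

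Several ideas are borrowed. The passage from brackets to transversality is a two-dimensional analogue of the universal nonsingular controls of Sontag [So] and Coron [C]. The brackets are computed from the interaction of distant vortices. Its formula was found by Manton and Speight [MS] through matched asymptotics, and we prove the version that we need. Splitting the linearization under a symmetry is familiar from [T4, W]. The formula (1) and the patching of linear estimates come from [J]. Taubes' description of the large $r$ moduli space is quoted, not reproved.

Section 2 collects the quoted results. Section 3 proves nondegeneracy and the grafting theorem. Section 4 shows that neither separation nor genericity can be dropped from that theorem. Section 5 determines which monopoles are grafts.

## 2 Monopoles and vortices

### 2.1 The equations

Let $(X,\omega)$ be closed and connected, with canonical class $K$. Let $\mathcal J$ be the space of compatible almost complex structures, with the $C^\infty$ topology. A Baire set is one that contains a countable intersection of dense open sets.

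A line bundle $E$ determines the $Spin^c$-structure with $W_E^+=E\oplus EK^{-1}$. A *monopole* is a pair $c=(A,\psi)$, where $A$ is a unitary connection on $E$ and $\psi=\sqrt r(\alpha,\beta)$ is a section of $W_E^+$, such that
$$SW(c):=\Big(F_A^+-q(\psi)+\frac{ir}{8}\omega,\ D_A\psi\Big)=0 .$$
We use Taubes' normalization, in which the trivial connection and $\psi=\sqrt r(1,0)$ form a solution, called the vacuum. Let $\mathcal M_r(E)$ be the set of monopoles modulo gauge.

Write $L_c$ for the linearization at $c$ together with the gauge fixing condition. Its index is $E\cdot E-K\cdot E$. Write $S$ for the linearization at the vacuum. The norm $\|\cdot\|$ is the $L^2$ norm, and $\|\xi\|_{1,2}^2=\|\xi\|^2+\|\nabla_A\xi\|^2$. Constants $C$ never depend on $r$.

For any $J$ and $E$ and all large $r$, monopoles satisfy $|\alpha|+|\beta|\le C$ and
$$\big|1-|\alpha|^2\big|+|\beta|+|\nabla_A\alpha|+|\nabla_A\beta|\le Cr\exp\big(-\sqrt r\,\mathrm{dist}(\cdot,\alpha^{-1}(0))/C\big);\tag{2}$$
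see [T1, §§2–4]. The vacuum satisfies
$$\|\zeta\|\le Cr^{-1/2}\|S^*\zeta\|;\tag{3}$$
see [T2, §4] or [J, Corollary 2.2].

Call $E$ *admissible* if $E\cdot E=K\cdot E$ and $E\cdot e\ge-1$ for every class $e$ of an embedded symplectic sphere of square $-1$. The first condition is the index zero condition used throughout [J]. The second rules out multiply covered exceptional spheres. When $b_2^+\ge2$, every basic class is admissible [T1, M].

### 2.2 The vortex moduli space

Let $\mathfrak C_m$ be the space of monic polynomials $f$ of degree $m$, with zeros $z_1,\dots,z_m$. The power sums $\sigma_q=\sum z_j^q$, $1\le q\le m$, identify it with $\mathbb C^m$. By [JT], each $f$ determines a unique function $h=h_f\le0$ on $\mathbb C$ with
$$\Delta h=e^h-1+4\pi\sum\delta_{z_j},\qquad h\to0\text{ at infinity}.\tag{4}$$
It decays like $O(e^{-\theta|x|})$ for every $\theta<1$. The function $e^h$ is the squared norm of the Higgs field of the vortex.

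The space $\mathfrak C_m$ carries the Kähler metric
$$g(v,v)=\frac1\pi\int_{\mathbb C\setminus f^{-1}(0)}e^h|\eta|^2+4|\bar\partial\eta|^2,\qquad \eta=\partial_vh,\tag{5}$$
where $\partial_v$ is the complex linear part of the derivative along $v$. Where the zeros are distinct, Samols' formula [Sa] reads
$$g=\sum_{j,k}\Big(\delta_{jk}+2\frac{\partial b_k}{\partial z_j}\Big)dz_j\,d\bar z_k,\qquad b_k=2\bar\partial\big(h-\log|x-z_k|^2\big)\big|_{x=z_k}.\tag{6}$$
See [LO, §2] for a recent account of this geometry.

Two vector fields on $\mathfrak C_m$ will matter. The first, $\aleph$, generates dilation of the zeros, so that $\aleph(z)=z$ in the coordinates $z=(z_1,\dots,z_m)$. The second is the gradient $F$ defined by
$$g(F,v)=\tfrac12\overline{d\sigma_2(v)}.$$

The $b_k$ are translation invariant. So by (6), $\mathfrak C_m$ is the Riemannian product of $\mathbb C$, parametrized by the centre of mass $z_*$, and $V=\{\sigma_1=0\}$. Both fields split accordingly, and their first components are $z_*$ and $\bar z_*$.

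The involution $z\mapsto-z$ preserves $\aleph$ and $F$. It acts linearly on $V$ in the coordinates $\sigma_q$. We write $V=V^+\oplus V^-$ for its eigenspaces. Thus $V^+$ consists of the configurations that are symmetric about the origin.

### 2.3 Taubes' description of the monopoles

An embedded $J$-holomorphic curve $C$ has a normal Cauchy–Riemann operator $D_C$. Suppose that $C$ is a torus of square zero. In a flat coordinate $w$ and a unitary trivialization of the normal bundle,
$$D_C\xi=\bar\partial\xi+\nu\xi+\mu\bar\xi$$
for two complex functions $\nu,\mu$. Let $\mathcal Z(C,m)$ be the set of smooth maps $y:C\to\mathfrak C_m$ with
$$\bar\partial y+\nu\,\aleph(y)+\mu\,F(y)=0.\tag{7}$$
This is the space $\mathcal Z_0$ of [T2, §3]; the gradient form of the last term appears in [T5]. Let $\Delta_y$ be the linearization of (7) at $y$. It has index zero. For a curve of any genus, put $\mathcal Z(C,1)=\ker D_C$ and $\Delta_y=D_C$.

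Let $\mathcal H(E)$ be the set of finite collections $\Sigma=\{(C_k,m_k)\}$ with the following properties:

- the $C_k$ are disjoint, connected, embedded $J$-holomorphic curves with $C_k\cdot C_k=K\cdot C_k$;
- $m_k\ge1$, and $m_k=1$ unless $C_k$ is a torus of square zero;
- $\sum m_k[C_k]$ is Poincaré dual to $E$.

Put
$$\mathcal Z(E)=\coprod_{\Sigma\in\mathcal H(E)}\ \prod_k\mathcal Z(C_k,m_k).$$
For $y=(y_k)\in\mathcal Z(E)$, let $\Delta_y=\bigoplus\Delta_{y_k}$.

**Theorem 2.1** (Taubes). *There is a Baire set $\mathcal J_0\subset\mathcal J$ such that the following hold for $J\in\mathcal J_0$ and admissible $E$.*

*(a) $D_C$ is invertible for every connected embedded $J$-holomorphic curve with $C\cdot C=K\cdot C$. Every class of an embedded symplectic sphere of square $-1$ contains an embedded $J$-holomorphic sphere. The set $\mathcal H(E)$ is finite, and $\mathcal Z(E)$ is compact.*

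*Suppose in addition that $\Delta_y$ is invertible for every $y\in\mathcal Z(E)$, so that $\mathcal Z(E)$ is finite.*

*(b) For large $r$, the gluing map $\Psi_r:\mathcal Z(E)\to\mathcal M_r(E)$ is a bijection.*

*(c) As $r\to\infty$, the zero set of the component $\alpha$ of $\Psi_r(y)$ converges to $\bigcup C_k$ in the Hausdorff sense. For a universal constant $c_*>0$,*
$$|\alpha|^2\big(\exp_w(c_*x/\sqrt r)\big)\longrightarrow\exp h_{y_k(w)}(x),$$
*uniformly for $(w,x)$ in compact subsets of the normal bundle of $C_k$.*

*(d) There are numbers $\epsilon_r\to0$ with the following property. If $B:L^2\to L^2$ has sufficiently small norm, then $L_{\Psi_r(y)}+B$ is onto provided that $\Delta_y+\phi$ is onto for every $\phi:L^{1,2}\to L^2$ of norm at most $\epsilon_r+C\|B\|$.*

Part (a) is from [T4, M] and [T3, §§2–3]. Parts (b) and (c) are the gluing theorem of [T2, §§5–6] and its surjectivity [T3, §§2, 5, 6], in the case where the obstruction spaces vanish. Part (d) is the reduction of $L$ to $\Delta_y$ in [T2, Lemmas 4.11 and 6.7], in the form recorded in [J, §3.2, Lemma 6.7′]. Taubes' results allow arbitrary multiplicities $m_k$ on tori. What has been missing is the additional supposition, when some $m_k>1$.

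If $y$ lies over $\Sigma$, we write $\Theta(\Psi_r(y))=\Sigma$.

Note that for $J\in\mathcal J_0$, any collection $\Sigma$ with the first two properties above has an admissible class. The identity $E\cdot E=K\cdot E$ is immediate. The inequality follows from (a) and positivity of intersections, since a sphere occurs in $\Sigma$ with multiplicity at most one.

## 3 Nondegeneracy and grafting

### 3.1 Estimating the interaction of distant vortices

**Lemma 3.1.** *The metric $g$ and the field $F$ are real analytic.*

*Proof.* Put $t=(1+|f|^2)^{-1}$ and $h=\log(1-t)+u$. Then (4) becomes
$$\Delta u=(1-t)e^u-1+4t^2|f'|^2 .$$
This equation is analytic in $(f,u)\in\mathfrak C_m\times H^4(\mathbb C)$. Its derivative in $u$ is the invertible operator $\Delta-e^h:H^4\to H^2$. So $u$ depends analytically on $f$. If $v$ corresponds to the variation $\dot f$, the integrand of (5) is
$$te^u|t\dot f+f\,\partial_vu|^2+4\big|\bar\partial\partial_vu-t^2\dot f\,\overline{f'}\big|^2,$$
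which is an analytic function of $f$ with values in $L^1$. ∎

Write $z_{jk}=z_j-z_k$ and $e_{jk}=e_j-e_k$, where $e_j$ is the standard basis of $\mathbb C^m$. The Bessel function $K_0$ satisfies $K_0(s)\sim-K_0'(s)\sim\sqrt{\pi/2s}\,e^{-s}$ as $s\to\infty$.

**Lemma 3.2.** *(a) Let $f=f_1\cdots f_n$, where $f_j$ has degree $m_j$ and has its zeros within a fixed distance of a point $a_j$. Let $\ell=\min|a_j-a_k|$ be large. Then $g$ differs from the product metric of $\prod\mathfrak C_{m_j}$ by $O(e^{-\ell/2})$.*

*(b) There is a constant $c>0$ with the following property. Let $z$ have distinct entries and let $\ell=\min|z_{jk}|$. As $\lambda\to\infty$,*
$$F_\lambda(z):=\lambda^{-1}F(\lambda z)=\bar z+c\sum_{j<k}K_0(\lambda|z_{jk}|)\,\bar z_{jk}\,e_{jk}+O(e^{-6\lambda\ell/5}).\tag{8}$$
*The first derivatives of the error with respect to $z$ obey the same bound.*

*Proof.* (a) Put
$$h_j=h_{f_j},\qquad P_j=1-e^{h_j},\qquad \Pi=\prod(1-P_j),\qquad R=\Pi-1+\sum P_j .$$
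The function $P_j$ is $O(e^{-0.95|x-a_j|})$. So are all its derivatives in $x$ and in the moduli, by the maximum principle and elliptic estimates applied to the derivatives of (4). The same holds for $h_j$ away from the zeros of $f_j$.

The difference $u=h-\sum h_j$ solves
$$\Delta u-\Pi(e^u-1)=R.\tag{9}$$
Every monomial of $R$ contains at least two different $P_j$. Hence $R$ and its derivatives in the moduli are $O(e^{-0.9\ell})$ in every $H^s$.

We have $\Pi\ge0$, and $\Pi\ge\frac12$ outside $n$ discs of fixed radius. So $\int|\nabla u|^2+\Pi u^2\ge C^{-1}\int u^2$, and $\Delta-\Pi:H^{s+2}\to H^s$ is invertible uniformly in $\ell$. The implicit function theorem and uniqueness for (4) show that $u$, and each of its derivatives in the moduli, is $O(e^{-0.9\ell})$ in every $H^s$.

Now substitute $h=\sum h_j+u$ into (5). The functions $e^{h_j/2}\partial_vh_j$ and $\bar\partial\partial_vh_j$ are bounded and decay exponentially away from $a_j$. Also $|e^{(h-h_j)/2}-1|\le\sum_{k\ne j}P_k+C|u|$. This proves (a).

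(b) We first take $f_j=x-z_j$, with $\ell=\min|z_{jk}|$ large, and estimate $b_k$. Let $h_*$ be the radial solution with one zero, and let $P=1-e^{h_*}$. Put $G_k=\bar\partial h_k$. Differentiating (4) gives $(\Delta-e^{h_k})G_k=4\pi\bar\partial\delta_{z_k}$. Pairing this with $u$ and using (9), we get
$$-4\pi\,\bar\partial u(z_k)=\int G_k\Big(R+\Pi(e^u-1-u)+(\Pi-1+P_k)u\Big).$$
The expression in parentheses equals $\sum_{j\ne k}P_kP_j$, up to an error bounded by a constant times
$$\sum_{\substack{i<j\\ i,j\ne k}}P_iP_j+u^2+|u|\sum_{j\neq k}P_j .$$
We have $|G_k|\le C(1+|x-z_k|^{-1})e^{-0.95|x-z_k|}$. For distinct $i,j,k$ we also have $|x-z_i|+|x-z_j|+|x-z_k|\ge3\ell/2$. So the error contributes $O(e^{-4\ell/3})$ to the integral.

Let $W=e^{h_*}-1-h_*\ge0$. Then $P\,\bar\partial h_*=-\bar\partial W$, and integration by parts gives $\int G_kP_kP_j=\bar\partial(W*P)(z_{kj})$. The function $h_k-\log|x-z_k|^2$ is radial about $z_k$ and contributes nothing to $b_k$. Therefore
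$$b_k=\sum_{j\ne k}\bar\partial\Phi(z_{kj})+O(e^{-4\ell/3}),\qquad \Phi=2h_*-\frac1{2\pi}W*P .$$

Let $\varrho=4\pi\delta_0+W$. Then $(\Delta-1)h_*=\varrho$, so $h_*=-\frac1{2\pi}K_0*\varrho$. Since $P=-h_*-W$, we find
$$\Phi=-\frac1{4\pi^2}K_0*\varrho*\varrho+\frac1{2\pi}W*W .$$
The measure $\varrho*\varrho$ is positive and radial. Its density, the function $W*W$, and their derivatives are $O(e^{-3|x|/2})$ at infinity. The mean of $K_0(|d-x|)$ over the circle $|x|=s$ is $I_0(\min(s,|d|))\,K_0(\max(s,|d|))$. It follows that
$$\Phi(d)=-2cK_0(|d|)+O(e^{-1.4|d|}),\qquad 2c=\frac1{4\pi^2}\int I_0(|x|)\,\varrho*\varrho>0,$$
and likewise for the first derivatives.

Thus $b_k+2c\sum_{j\neq k}(\bar\partial K_0)(z_{kj})$ is $O(e^{-4\ell/3})$. By the proof of (a), its derivatives of every order in $z$ are bounded. Interpolation on unit balls shows that its first two derivatives are $O(e^{-5\ell/4})$. Since $4\partial\bar\partial K_0=K_0$, formula (6) gives
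$$g=I-c\sum_{j<k}K_0(|z_{jk}|)\,e_{jk}e_{jk}^{T}+O(e^{-5\ell/4})\quad\text{in }C^1 .$$
The field $F$ is defined by $\sum_jg_{j\bar k}F^j=\bar z_k$. Inverting the matrix and replacing $z$ by $\lambda z$ gives (8). ∎

### 3.2 Computing the brackets

Let $X_1,\dots,X_4$ be the real vector fields $\aleph,i\aleph,F,iF$ on $V$. They commute with the involution, so they are tangent to $V^+$. They also lift to the fields
$$\hat X_a(y,\xi)=\big(X_a(y),\,dX_a|_y\,\xi\big)\quad\text{on }V^+\times V^- .$$
The flow of $\hat X_a$ is given by the differential of the flow of $X_a$. We say that a family of vector fields is *bracket generating* at a point if the fields and their iterated brackets span the tangent space there.

**Proposition 3.3.** *Let $m\ge2$.*

*(a) The $X_a$ are bracket generating on $V$ at every point outside $V^+$.*

*(b) Their restrictions to $V^+$ are bracket generating everywhere.*

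*(c) The $\hat X_a$ are bracket generating at every $(y,\xi)$ with $\xi\ne0$.*

*Proof.* We use the theorem of Nagano and Sussmann [N, Su]. For a family of analytic vector fields, the *orbit* of a point is the set reached from it by following the fields forwards and backwards. The theorem says that each orbit is a connected immersed analytic submanifold, whose tangent space at $z$ is the span $\mathcal D_z$ of the fields and their brackets. So it is enough to check each assertion at one point of each orbit. Note also that a vector field tangent to all orbits has a flow which preserves each orbit.

We will use the following continuation principle.

(∗) *Let $Q$ be a connected immersed analytic submanifold, and suppose that $\dim\mathcal D$ is constant near $z$ in $Q$. If a constant vector $v$ lies in $\mathcal D$ on a nonempty open subset of $Q$, then $v\in\mathcal D_z$.*

Indeed, let $k=\dim\mathcal D_z$. Wedge products of $k+1$ brackets vanish near $z$ in $Q$, and hence on all of $Q$. Choose brackets $Y_1,\dots,Y_k$ that span $\mathcal D_z$. Then $Y_1\wedge\dots\wedge Y_k\wedge v$ vanishes on the given open set, and so it vanishes at $z$.

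**Step 1: Every orbit in $V$ contains a configuration of distinct points.** Choose a point of the orbit with as many distinct zeros as possible. Suppose that one zero has multiplicity $m_1\ge2$. Dilate the configuration by a large factor $\lambda$, which keeps it in the orbit. Near the dilated point, let $s$ be the second power sum of the $m_1$ zeros of this cluster about their centre of mass. By maximality, $s$ vanishes on the orbit near that point. So $ds(F)=0$.

On the other hand, $d\sigma_2=O(\lambda)$ there. By lemma 3.2(a), $F$ differs by $o(1)$ from the sum of the fields $F$ of the separate clusters. Hence $ds(F)$ tends to the value of $d\sigma_2(F)=2g(F,F)$ at the origin of $\mathfrak C_{m_1}$. This value is positive, since $d\sigma_2\ne0$ when $m_1\ge2$. This is a contradiction.

From now on we work in the space $\mathcal C$ of ordered configurations of distinct points with sum zero.

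**Step 2: The closest pairs can be moved.** Dilations preserve orbits, so $\mathbb C F_\lambda(z)\subset\mathcal D_z$ for all $\lambda>0$. Letting $\lambda\to\infty$ in (8) gives $\mathbb C\bar z\subset\mathcal D_z$. The fields $az+b\bar z$ generate the action of $GL_2^+(\mathbb R)$ on configurations, so this group preserves every orbit.

Now divide $F_\lambda(z)-\bar z$ by $K_0(\lambda\ell)$ and let $\lambda\to\infty$. We obtain
$$\mathbb C\sum_{j<k,\ |z_{jk}|=\ell}\bar z_{jk}\,e_{jk}\subset\mathcal D_z .\tag{10}$$

Suppose that $d$ is a difference $z_{jk}$ and is a shortest difference among those parallel to it. Choose an element of $GL_2^+(\mathbb R)$ that strongly contracts the direction of $d$. In the image of $z$, the closest pairs are exactly those for which $z_{jk}=\pm d$. Apply (10) there and transform back. The group preserves the complex line through any vector of $\mathbb R^m$, so
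$$\mathbb Cv\subset\mathcal D_z,\qquad v=\sum_{z_{jk}=d}e_{jk}.\tag{11}$$

**Step 3: A single pair can be moved.** Fix an orbit in $\mathcal C$. Choose a point $z$ of it at which as few as possible of the functions
$$z_{jk}-z_{il},\qquad \mathrm{Im}(\bar z_{jk}z_{il})$$
vanish. On a small neighbourhood $O$ of $z$ in the orbit, exactly the same ones vanish at every point.

Choose $p,q$ with $|z_{pq}|$ maximal. No other pair has difference $z_{pq}$, since otherwise a diagonal of the resulting, possibly degenerate, parallelogram would be longer. Let $d$ be the shortest difference that is a positive multiple of $z_{pq}$. Write $z_{pq}=td$ with $t\ge1$, and define $v$ by (11). We claim that $v=e_{pq}$.

If $z_{jk}=d$, then $\mathrm{Im}(\bar z_{jk}z_{pq})$ vanishes on $O$. Differentiating it along $\mathbb Cv$ gives
$$v_p-v_q=t\,(v_j-v_k).$$
So $s=v_j-v_k$ is the same for all such pairs.

Divide the configuration into maximal arithmetic progressions with step $d$. On each progression with at least two points, $v$ is $-1$ at the first point and $+1$ at the last. It is zero at all other points. Hence either $s=2$ and each such progression has one step, or $s=1$ and each has two steps. Moreover $ts=v_p-v_q\in\{1,2\}$.

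If $t=1$, the pair $(p,q)$ is the only one with difference $d$, and the claim follows. If $t>1$, then $s=1$ and $t=2$. The ends of each progression then differ by $z_{pq}$, so there is only one progression, and again $v=e_{pq}$.

After shrinking $O$, the same pairs occur in (11) at each of its points. Thus $\mathbb Ce_{pq}\subset\mathcal D$ on $O$.

**Step 4: Proof of (a) and (b).** For $z'\in O$, let $Q(z')=(z'+\mathbb Ce_{pq})\cap\mathcal C$. This set is connected. Near $z'$ it lies in the orbit, so (∗) applies to it.

Suppose that $z$ is not symmetric. Then there is an index $a\ne p,q$ such that $z_p+z_q-z_a$ is not a point of the configuration. Otherwise the configuration would be symmetric about $(z_p+z_q)/2$, which would then be its centre of mass. The same $a$ works for $z'\in O$ near $z$.

On the open part of $Q(z')$ where the $p$-th point is very near the $a$-th, these two form the unique closest pair. By (10) and (∗), $\mathbb Ce_{pa}\subset\mathcal D_{z'}$.

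We may therefore apply (∗) to $(z+\mathbb Ce_{pq}+\mathbb Ce_{pa})\cap\mathcal C$. In this set, the $p$-th point can be brought near any point $z_b$ with $b\ne p,q,a$, while all other pairs stay apart. So $\mathbb Ce_{pb}\subset\mathcal D_z$ for all $b$. This proves (a).

Suppose that $z$ is symmetric, say $z_{j'}=-z_j$ for an involution $j\mapsto j'$. Then $q=p'$, because $z_{pq}=z_{q'p'}$. Let $a\ne p,q$ have $z_a\neq0$. When the $p$-th point of $Q(z)$ is very near $z_a$, the closest pairs are $(p,a)$ and $(a',q)$, and they have equal differences. By (10) and (∗), $\mathcal D_z$ contains the complex multiples of $e_{pa}+e_{a'q}=e_{pq}-e_{aa'}$. So it contains every $\mathbb Ce_{aa'}$. These lines span the tangent space of $V^+$, which proves (b).

**Step 5: Proof of (c).** By step 1, we may work over
$$\mathcal C^+=\{z\in\mathcal C: z_{j'}=-z_j\text{ for all }j\}$$
for a fixed involution with at most one fixed index. In these coordinates $V^-$ becomes
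$$N=\Big\{\xi:\ \xi_{j'}=\xi_j,\ \textstyle\sum\xi_j=0\Big\}.$$
The space $\mathcal C^+$ is connected, so by (b) it is a single orbit. Let $\hat O\subset\mathcal C^+\times N$ be an orbit on which $\xi\neq0$. Flow lines lift, so $\hat O$ projects submersively onto $\mathcal C^+$. It remains to show that $0\times N$ is tangent to $\hat O$.

As in step 2, the complex multiples of $(F_\lambda(z),dF_\lambda|_z\,\xi)$ and of its limit $(\bar z,\bar\xi)$ are tangent to all orbits. So the diagonal action of $GL_2^+(\mathbb R)$ preserves $\hat O$.

Let $j,k$ be such that $\xi_{jk}=\xi_j-\xi_k$ is not identically zero on $\hat O$. In particular $k\ne j,j'$. The analytic function $\mathrm{Re}(\bar z_{jk}\xi_{jk})$ is not identically zero on $\hat O$ either, since $GL_2^+(\mathbb R)$ can make any two nonzero vectors non-orthogonal. Hence there is a nonempty open subset of $\hat O$ on which this function is nonzero and the closest pairs are exactly $\{j,k\}$ and $\{j',k'\}$.

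On that subset, divide $(F_\lambda(z)-\bar z,\ dF_\lambda|_z\,\xi-\bar\xi)$ by $c\lambda K_0'(\lambda\ell)$. By (8) and its derivative, the limit as $\lambda\to\infty$ is
$$\Big(0,\ \ell^{-1}\,\mathrm{Re}(\bar z_{jk}\xi_{jk})\,\bar z_{jk}\,(e_{jk}+e_{j'k'})\Big).$$
By (∗) with $Q=\hat O$, the line $0\times\mathbb C(e_{jk}+e_{j'k'})$ is tangent to $\hat O$ everywhere.

Finally, "$\xi_j\equiv\xi_k$ on $\hat O$" is an equivalence relation on the indices. It has at least two classes, because $\xi\ne0$ and $\sum\xi_j=0$. So the inequivalent pairs form a connected graph on the indices. The corresponding vectors $(e_j+e_{j'})-(e_k+e_{k'})$ therefore span $N$. ∎

### 3.3 Passing from brackets to transversality

Let $T$ be a complex torus with flat coordinate $w=s+it$. Given smooth real vector fields $W_1,\dots,W_4$ on $\mathbb C^n$ and $u\in C^\infty(T,\mathbb R^4)$, consider the equation
$$\bar\partial Y+\sum_a u_a\,W_a(Y)=0,\qquad Y:T\to\mathbb C^n.\tag{12}$$

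**Lemma 3.4.** *Let $f:\mathbb C^n\to\mathbb R$ be smooth. For $u$ in a Baire set, every solution of (12) with $f(Y)\equiv0$ also has $(W_af)(Y)\equiv0$ for all $a$.*

*Proof.* It suffices to treat $a=1$. Suppose that $f(Y)\equiv0$ and $W_1f\ne0$ at $Y(w_0)$. Apply $df$ to the equation
$$\partial_sY=-i\partial_tY-2\sum u_aW_a(Y).$$
The left side gives zero. So near $w_0$ we can solve for $u_1$ as a fixed smooth function of $Y$, $\partial_tY$ and $u'=(u_2,u_3,u_4)$. Substituting back expresses $\partial_sY$ as a smooth function of the same quantities.

By induction on the number of $s$-derivatives, the $(k+1)$-jet of $Y$ at $w_0$ is a smooth function of
$$\gamma=\big(\partial_t^jY(w_0)\big)_{0\le j\le k+1}$$
and of the $k$-jet of $u'$. Consequently
$$j^ku_1(w_0)=R_k\big(\gamma,\ j^ku'(w_0)\big),\tag{13}$$
where $R_k$ is a smooth map depending only on $f$ and the $W_a$.

The pair $(w_0,\gamma)$ ranges over a manifold of dimension $2+2n(k+2)$. Fix $k$ so large that this is less than $(k+1)(k+2)/2$, the dimension of the space of $k$-jets of $u_1$. Cover the manifold by countably many compact sets, in each of which $w_0$ stays in a coordinate disc.

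For one such compact set, the set of $u$ for which (13) holds at one of its points is closed. To see that it has empty interior, add to $u_1$ a polynomial of degree at most $k$, cut off outside the disc. The polynomials for which (13) then holds at some point of the compact set lie in the image of a smooth map from a manifold of smaller dimension. They have measure zero. ∎

**Proposition 3.5.** *Let $X_1,\dots,X_4$ be smooth vector fields on $\mathbb C^n$, and let $U$ be the open set where they are bracket generating. For $u$ in a Baire set, every solution of $\bar\partial y+\sum u_aX_a(y)=0$ whose image meets $U$ has invertible linearization.*

*Proof.* The linearization is $\Delta_y=\bar\partial+\sum u_a\,dX_a|_y$, and it has index zero. Pair vectors and covectors by $\mathrm{Re}(\eta\cdot v)$, where the dot is complex bilinear, and take transposes with respect to this pairing. If $\eta$ annihilates the image of $\Delta_y$, then it is smooth and $Y=(y,\eta)$ solves (12) for the fields
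$$W_a(y,\eta)=\big(X_a(y),\ -(dX_a|_y)^T\eta\big).$$
For a vector field $Z$, put $f_Z(y,\eta)=\mathrm{Re}(\eta\cdot Z(y))$. Then $W_af_Z=f_{[X_a,Z]}$.

Let $u$ satisfy lemma 3.4 for the countably many functions $f_Z$, where $Z$ is one of the $X_a$ or an iterated bracket of them. Suppose that $\eta$ also annihilates all the variations $\sum\dot u_aX_a(y)$. Then $f_{X_a}(Y)\equiv0$ for each $a$. By induction, $f_Z(Y)\equiv0$ for all iterated brackets $Z$. So $\eta$ vanishes on the nonempty open set $y^{-1}(U)$. By unique continuation for Cauchy–Riemann systems, $\eta=0$. Thus, for a dense set of $u$, the linearization in the pair $(y,u)$ is onto at every solution that meets $U$.

Exhaust $U$ by compact sets $U_j$. Let $\mathcal S_j(u)$ be the set of solutions that meet $U_j$ and have $\sup|y|\le j$. By elliptic regularity, if $u_i\to u$ and $y_i\in\mathcal S_j(u_i)$, then a subsequence converges smoothly to an element of $\mathcal S_j(u)$. So the set of $u$ for which $\Delta_y$ is invertible for all $y\in\mathcal S_j(u)$ is open.

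This set is also dense. Start with $u$ in the dense set found above. By compactness, a finite-dimensional space of smooth variations $\dot u$ spans the cokernels at all points of $\mathcal S_j(u)$. Near $\{0\}\times\mathcal S_j(u)$, the solutions $(\dot u,y)$ of the equation with coefficients $u+\dot u$ then form a finite-dimensional manifold. It contains $\{\dot u\}\times\mathcal S_j(u+\dot u)$ for small $\dot u$. By Sard's theorem, its projection to $\dot u$ has arbitrarily small regular values, and these have the required property. Intersecting over $j$ completes the proof. ∎

**Proposition 3.6.** *For $(\nu,\mu)$ in a Baire set and for every $m\ge2$, each solution $y:T\to V$ of (7) has invertible linearization as a map into $V$.*

*Proof.* Equation (7) has the form considered in proposition 3.5, with $u=(\mathrm{Re}\,\nu,\mathrm{Im}\,\nu,\mathrm{Re}\,\mu,\mathrm{Im}\,\mu)$. For each $m$, apply that proposition to the three families in proposition 3.3, and intersect the resulting Baire sets.

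If the image of $y$ is not contained in $V^+$, the conclusion follows from part (a) of proposition 3.3. Otherwise the linearization splits as $\Delta^+\oplus\Delta^-$, and $\Delta^+$ is invertible by part (b).

Suppose that $\Delta^-\xi=0$ with $\xi\not\equiv0$. Then $(y,\xi)$ solves the equation defined by the fields $\hat X_a$. By part (c), its linearization is invertible. But $(y,\tau\xi)$ is a solution for every real $\tau$, so $(0,\xi)$ lies in the kernel. This contradiction shows that $\Delta^-$ is injective. It has index zero, so it is invertible. ∎

### 3.4 Inverting the linearized operators

The next lemma is standard; compare [T4, GW].

**Lemma 3.7.** *Let $C$ be an embedded $J$-holomorphic torus of square zero, with coefficients $(\nu,\mu)$. Any pair $(\nu',\mu')$ is the pair of coefficients of $C$ for some $J'\in\mathcal J$ that agrees with $J$ along $C$ and outside a given neighbourhood of $C$. One can arrange that $J'\to J$ as $(\nu',\mu')\to(\nu,\mu)$.*

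*Proof.* Take $J'=Je^Y$, where $Y$ is a symmetric endomorphism of $TX$ that anticommutes with $J$ and vanishes along $C$. Then $J'\in\mathcal J$. The change in $D_C\xi$ is the normal part of $\frac12J(\nabla_\xi Y)\circ J|_{TC}$. The block of $\nabla_\xi Y$ from $TC$ to the normal bundle can be any antilinear map depending real linearly on $\xi$, since symmetry only determines the opposite block. Extend this normal derivative linearly and cut it off. ∎

**Theorem 3.8.** *There is a Baire set $\mathcal J_*\subset\mathcal J_0$ with the following property. Let $J\in\mathcal J_*$ and let $E$ be admissible. Then $\Delta_y$ is invertible for every $y\in\mathcal Z(E)$. For large $r$, the set $\mathcal M_r(E)$ is finite, and every monopole $c$ has an invertible linearization, with*
$$\|\zeta\|\le C\,\|L_c^*\zeta\|.\tag{14}$$

*Proof.* Consider the pairs $(J,C)$, where $C$ is an embedded $J$-holomorphic torus of square zero and $D_C$ is invertible. They form a second countable space. By the implicit function theorem, its projection to $\mathcal J$ is a local homeomorphism. Cover it by countably many sheets $J\mapsto(J,C_J)$, defined on open subsets of $\mathcal J$.

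For $y\in\mathcal Z(C_J,m)$, the centre of mass lies in $\ker D_{C_J}$, so it vanishes. Thus $y$ takes values in $V$. The operator $\Delta_y$ is the direct sum of $D_{C_J}$ and the operator in proposition 3.6.

Fix a sheet and integers $m,j$. Consider those $J$ for which $\Delta_y$ is invertible for all $y\in\mathcal Z(C_J,m)$ whose zeros have modulus at most $j$. This set is open, by the compactness argument in proposition 3.5. It is dense in the domain of the sheet, by proposition 3.6 and lemma 3.7. Remove from $\mathcal J_0$ the countably many nowhere dense complements, and call what remains $\mathcal J_*$. Together with theorem 2.1(a), this proves the first assertion.

The rest of theorem 2.1 now applies. By (b) and (d), there is a $\delta>0$ such that, for large $r$ and every monopole $c$, the operator $L_c+B$ is onto whenever $\|B\|<\delta$. Suppose that $\|\zeta\|=1$ and $\|L_c^*\zeta\|<\delta$. Following [J, Lemma 3.4], take the rank one operator $B\xi=-\langle\xi,L_c^*\zeta\rangle\zeta$. Then $\|B\|<\delta$, but the image of $L_c+B$ is orthogonal to $\zeta$. This contradiction proves (14). Since $L_c$ has index zero, it is invertible. ∎

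### 3.5 Deforming the product to a monopole

Call two monopoles *$M$-separated* if the zero sets of $\alpha_0$ and $\alpha_1$ are at distance at least $M$. The next statement needs no assumption on $J$ or on the index.

**Proposition 3.9.** *Given $J\in\mathcal J$, line bundles $E_0,E_1$ and $M>0$, there is a $\kappa>0$ such that the following holds for large $r$. Let $c_0,c_1$ be $M$-separated monopoles with*
$$\|\zeta\|\le\Lambda\|L_{c_i}^*\zeta\|\quad(i=0,1),\qquad 1\le\Lambda\le e^{\kappa\sqrt r}.$$
*Then there is a monopole $c_0\otimes c_1+\xi$ with $\|\xi\|_{1,2}\le e^{-\kappa\sqrt r}$.*

*Proof.* Put $c=c_0\otimes c_1=(A,\psi)$ and $Z_i=\alpha_i^{-1}(0)$. Let $U_i$ be the set of points at distance more than $M/10$ from $Z_{1-i}$.

On $U_0$, trivialize $E_1$ by $\alpha_1/|\alpha_1|$. Then $\nabla_{A_1}\alpha_1=d|\alpha_1|+a_1|\alpha_1|$, where $a_1$ is the imaginary connection form. By (2) and the curvature equation, each of
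$$a_1,\quad 1-|\alpha_1|,\quad d|\alpha_1|,\quad \beta_1,\quad \nabla\beta_1,\quad F_{A_1}^+$$
is exponentially small in $\sqrt r$ on $U_0$. The fields of $c_0$ and the first derivatives of its spinor have polynomial bounds in $r$. The same holds on $U_1$ with the indices exchanged.

So there is a $\gamma>0$ such that, for large $r$, we have $|SW(c)|\le e^{-\gamma\sqrt r}$ on $X$. Moreover $L_c-L_{c_i}$ on $U_i$, and $L_c-S$ on $U_0\cap U_1$, are zeroth order operators of size at most $e^{-\gamma\sqrt r}$.

Choose Lipschitz functions $\chi_0,\chi_1,\rho:X\to[0,1]$, with Lipschitz constants at most $C/M$, such that:

- $\chi_0+\chi_1=1$, and $\chi_i$ is supported in $U_i$;
- $\rho$ is supported in $U_0\cap U_1$, and $\rho=1$ on the support of $d\chi_0$.

Put $\varphi=e^{\theta\sqrt r\rho}-1$, so that $|d\varphi|\le C\theta\sqrt r(\varphi+1)$. Apply (3) to $\varphi\zeta$. If $\theta>0$ is fixed small enough and $r$ is large, we get
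$$\|\varphi\zeta\|\le C\|\varphi L_c^*\zeta\|+\tfrac12\|(\varphi+1)\zeta\| .$$
Absorbing a term on the left and dividing by $e^{\theta\sqrt r}-1$ gives
$$\|\zeta\|_{L^2(\{\rho=1\})}\le C\|L_c^*\zeta\|+2e^{-\theta\sqrt r}\|\zeta\| .$$
Now apply the hypothesis to $\chi_i\zeta$. The commutator terms are supported where $\rho=1$, so
$$\|\zeta\|\le\sum_i\|\chi_i\zeta\|\le C\Lambda\Big(\|L_c^*\zeta\|+\big(e^{-\theta\sqrt r}+e^{-\gamma\sqrt r}\big)\|\zeta\|\Big).$$
Take $\kappa=\frac14\min(\theta,\gamma)$. Then $\|\zeta\|\le C\Lambda\|L_c^*\zeta\|$ for large $r$. Hence $L_c$ has a right inverse $G$ of norm at most $C\Lambda$ on $L^2$.

Since $|\psi|\le C\sqrt r$ and $|F_A^+|\le Cr$, the Weitzenböck formulas give $\|\xi\|_{1,2}\le C(\|L_c\xi\|+\sqrt r\|\xi\|)$. So $G:L^2\to L^{1,2}$ has norm at most $C\Lambda\sqrt r$.

The gauge fixed equation for $c+\xi$ is $SW(c)+L_c\xi+Q(\xi)=0$, where $Q$ is a pointwise quadratic map independent of $r$. The Kato and Sobolev inequalities give
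$$\|Q(\xi)-Q(\xi')\|\le C\big(\|\xi\|_{1,2}+\|\xi'\|_{1,2}\big)\|\xi-\xi'\|_{1,2}.$$
For large $r$, the map $\xi\mapsto-G(SW(c)+Q(\xi))$ is therefore a contraction of the ball of radius $e^{-2\kappa\sqrt r}$ in $L^{1,2}$. Its fixed point is smooth by elliptic regularity. ∎

We can now state and prove the main result.

**Theorem 3.10.** *Let $J\in\mathcal J_*$, let $E_0,E_1$ be admissible, and let $M>0$. There are $\kappa,\delta,r_0>0$ such that the following hold for all $r\ge r_0$ and all $M$-separated monopoles $c_0,c_1$ for $E_0,E_1$. The curves $\Theta(c_i)$ may contain tori of any multiplicity.*

*(a) There is a monopole $c_0\cdot c_1$ for $E_0\otimes E_1$ with*
$$\|c_0\cdot c_1-c_0\otimes c_1\|_{1,2}\le e^{-\kappa\sqrt r}.$$
*Its linearized operator is invertible.*

*(b) Every monopole within $L^2$ distance $\delta$ of $c_0\otimes c_1$ is gauge equivalent to $c_0\cdot c_1$.*

*(c) If $c_i$ represents $\Psi_r(y_i)$, then $c_0\cdot c_1$ represents $\Psi_r(y_0\sqcup y_1)$. In particular,*
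$$\Theta(c_0\cdot c_1)=\Theta(c_0)\sqcup\Theta(c_1).$$

*Proof.* By theorems 3.8 and 2.1(b), $c_i$ represents $\Psi_r(y_i)$ for some $y_i$ in the finite set $\mathcal Z(E_i)$. By theorem 2.1(c), separation forces the two curves to be disjoint once $r$ is large. Their union shows that $E=E_0\otimes E_1$ is admissible, and $y=y_0\sqcup y_1$ lies in $\mathcal Z(E)$. Part (a) follows from theorem 3.8 and proposition 3.9.

Let $y'\in\mathcal Z(E)$ be different from $y$, and let $\alpha'$ be the first component of $\Psi_r(y')$. We claim that
$$\liminf_{r\to\infty}\ r\int_X\big(|\alpha_0\alpha_1|-|\alpha'|\big)^2>0.\tag{15}$$
There is a curve $C$ over which $y$ and $y'$ differ. Here a curve that does not occur is regarded as carrying the polynomial $1$, with $h=0$. Choose a disc in $C$ on which they differ and which misses all the other curves of $y$ and $y'$.

Dilate the normal directions over this disc as in theorem 2.1(c). By that statement and (2), the functions $|\alpha_0\alpha_1|$ and $|\alpha'|$ converge locally uniformly to $e^{h_y/2}$ and $e^{h_{y'}/2}$. These limits are different, since they determine the divisors. The volume form, multiplied by $r$, converges to a positive form. This proves (15).

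The integral in (15), with its factor $r$, is gauge invariant. It is at most the squared $L^2$ distance between the two spinors. There are only finitely many $y_0,y_1,y'$. So there is a $\delta>0$ such that, for large $r$, no representative of $\Psi_r(y')$ with $y'\ne y$ lies within $\delta$ of $c_0\otimes c_1$. Since $\Psi_r$ is onto, (b) and (c) follow. ∎

## 4 The two remaining hypotheses

Theorem 3.10 still assumes that the monopoles are separated and that $J$ is generic. For curves, the union map in [J, §1] also allows shared tori, whose multiplicities are added. We show that this part of the map has no counterpart for monopoles.

Let $X$ be the Kähler elliptic surface $E(5)$, and let $E$ be dual to a fibre. The classes $E$, $2E$ and $3E$ are admissible.

**Proposition 4.1.** *(a) For all $J\in\mathcal J_*$ in some nonempty open subset of $\mathcal J$, and all large $r$, there are disjoint tori $C,C'$ and monopoles with $\Theta(c_0)=2C$ and $\Theta(c_1)=C'$.*

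*(b) For all $J\in\mathcal J_*$ in another nonempty open set, and all large $r$, there is a monopole with $\Theta(c)=C$ but none with $\Theta(c)=2C$.*

*(c) For the integrable $J$, the conclusion of theorem 3.10(b) fails.*

*Proof.* (a) Use lemma 3.7 to give two smooth fibres the coefficients $(\nu,0)$, with $\nu$ a generic constant. Then $y=0$ solves (7) for $m=2$, and $\Delta_0=(\bar\partial+\nu)\oplus(\bar\partial+2\nu)$ is invertible. The two tori and this solution persist for nearby $J$. Now apply theorem 2.1(b).

(b) Give a smooth fibre the coefficients $(0,1)$, a choice of the kind Taubes uses to compute the weights of tori [T3, T4]. If $D_C\xi=0$, then $\partial\bar\partial\xi=\xi$, so $\xi=0$. The torus therefore persists for nearby $J$, with coefficients near $(0,1)$, and it carries a monopole of multiplicity one.

For $m=2$, the space $V$ has the single coordinate $y=\sigma_2$. Equation (7) becomes
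$$\bar\partial y+2\nu y+\mu\,\phi(y)=0,\qquad \phi=d\sigma_2(F)=2g(F,F)>0 .$$
By (8), $\phi(y)/|y|\to2$ at infinity. So $\phi\ge\epsilon|y|$ for some $\epsilon>0$. If $2|\nu|<\epsilon\,\mathrm{Re}\,\mu$ everywhere, then $2\nu y+\mu\phi(y)$ has positive real part. This contradicts $\int_C\bar\partial y=0$. Hence $\mathcal Z(C,2)$ is empty, and theorem 2.1(b) gives the claim.

(c) On a Kähler surface and for large $r$, monopoles correspond to effective divisors. Any two distinct smooth fibres give separated monopoles. But $\mathcal M_r(2E)$ is the linear system $\mathbb{CP}^2$, which has no isolated points. ∎

Part (a) shows that the case added by theorem 3.10 cannot be perturbed away. Parts (b) and (c) show that neither remaining hypothesis can be deleted from the theorem.

Two questions are not settled here. We do not know whether a graft, possibly not unique, exists for every $J$; proposition 3.9 gives one unless a linearized operator is exponentially close to having a cokernel. We also do not claim that $\mathcal J_*$ is all of $\mathcal J_0$.

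## 5 Which monopoles are grafts

The converse [J, Theorem 5.1] also excludes multiple covers. That restriction can now be removed too.

**Theorem 5.1.** *Let $J\in\mathcal J_*$, let $E$ be admissible, and let $r$ be large. Suppose that $c\in\mathcal M_r(E)$ and that $\Theta(c)$ is the union of two disjoint collections $\Sigma_0$ and $\Sigma_1$. Then $c=c_0\cdot c_1$ for a unique pair of gauge classes with $\Theta(c_i)=\Sigma_i$. Grafting is commutative and associative, and every monopole other than the vacuum factors, uniquely up to order, into separated monopoles with connected curves.*

*Proof.* Write $c=\Psi_r(y)$, and let $y_i$ be the part of $y$ over $\Sigma_i$. The classes of the $\Sigma_i$ are admissible, by the end of section 2.3. Put $c_i=\Psi_r(y_i)$. Only finitely many curves are involved, so by theorem 2.1(c) these monopoles are $M$-separated for a fixed $M>0$ and all large $r$.

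Theorem 3.10(c) gives $c_0\cdot c_1=c$. The same formula and the injectivity of $\Psi_r$ give uniqueness. The remaining assertions hold for the disjoint union of the data $y$, and theorem 3.10(c) transfers them to monopoles. ∎
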